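\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ku}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\BV}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\btop}{\beta_{top}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the linkage principle]{A short proof of the linkage principle for small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

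\begin{abstract}
We give a short proof of Vay's strong linkage principle for Drinfeld doubles of finite-dimensional Nichols algebras of diagonal type. The argument follows one vector inside one module: powers of root vectors turn a lowest-weight vector into a highest-weight vector, and a commutator in rank one shows that the resulting weight is strongly linked to the initial one. It uses no twisted Verma modules, intertwining morphisms, characters or Shapovalov determinants.
\end{abstract}

\maketitle

\section{Introduction}

A linkage principle restricts the simple modules which can occur in a standard module. For reductive groups in positive characteristic, its strong form is due to Andersen \cite{An}. Doty \cite{Do} gave another proof through Frobenius kernels, and Andersen, Jantzen and Soergel \cite{AJS} treated restricted enveloping algebras and Lusztig's small quantum groups side by side. Vay \cite{V} carried their method over to the Drinfeld doubles of all finite-dimensional Nichols algebras of diagonal type, whose root systems include those of Cartan, super and modular type.

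The proof in \cite{V} rests on a theory of twisted Verma modules and of the morphisms between them. Here we show that the theorem follows directly from the structure of the algebra, without that theory.

\subsection{Main result}

Let $\fq=(q_{ij})_{i,j\in\I}$ be a matrix over a field $\ku$ of characteristic zero whose Nichols algebra is finite-dimensional, and let $\Delta_+^\fq\subset\Z^\I$ be its set of positive roots. Let $u_\fq=u_\fq^-u_\fq^0u_\fq^+$ be any small quantum group attached to $\fq$; the definition is recalled in Section \ref{sec:Drinfeld}. The commutative algebra $u_\fq^0$ is spanned by elements $K_\alpha L_\gamma$ with $\alpha,\gamma\in\Z^\I$. Each algebra map $\pi:u_\fq^0\to\ku$ is the highest weight of a Verma module $M(\pi)$ and of a simple module $L(\pi)$.

We regard $\fq$ as a bicharacter on $\Z^\I$ and write $q_\beta=\fq(\beta,\beta)$ and $b(\beta)=\ord q_\beta$. Let $\rho$ be the character of $\Z^\I$ whose value on the $i$-th simple root is $q_{ii}$. The shift of $\pi$ by $\mu\in\Z^\I$ is
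\begin{align}\label{eq:shift}
\pi\widetilde\mu(K_\alpha L_\gamma)=\fq(\alpha,\mu)\,\fq(\mu,\gamma)^{-1}\,\pi(K_\alpha L_\gamma).
\end{align}
Given $\beta\in\Delta_+^\fq$, at most one integer $n$ satisfies
\begin{align}\label{eq:n}
1\leq n<b(\beta)\quad\mbox{and}\quad q_\beta^n=\rho(\beta)\,\pi\widetilde\mu(K_\beta L_\beta^{-1}).
\end{align}
We put $\beta\downarrow\mu=\mu-n\beta$ if there is such an $n$, and $\beta\downarrow\mu=\mu$ if there is none. A weight $\lambda$ is {\it strongly linked} to $\mu$ if $\lambda=\gamma_r\downarrow\cdots\gamma_1\downarrow\mu$ for some $r\geq0$ and $\gamma_1,\dots,\gamma_r\in\Delta_+^\fq$.

\begin{theorem}[Strong linkage principle, {\cite[Theorem 1.1]{V}}]\label{teo:main}
For all $\pi$ and $\mu$, every composition factor of $M(\pi\widetilde\mu)$ is isomorphic to $L(\pi\widetilde\lambda)$ for some $\lambda$ strongly linked to $\mu$.
\end{theorem}

We prove the graded version of this statement first, as Theorem \ref{teo:graded}. The additional assertion made in \cite[Theorem 8.2]{V} is recovered in Proposition \ref{prop:one step}.

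\subsection{Sketch of the proof}

Let $Z(\mu)$ be the graded Verma module, whose weights run from $\mu$ down to $\mu-\btop$. Let $L$ be a composition factor other than its head. We take a minimal submodule in which $L$ occurs and let $M$ be its contravariant dual. Then $L$ occurs in {\it every} non-zero submodule of $M$. Moreover, $\mu-\btop$ is a weight of $M$ and $\mu$ is not.

We start with a vector of weight $\mu-\btop$ in $M$ and apply the positive root vectors one after another, each as many times as possible; see Figure \ref{fig:sketch}. The outcome is a highest-weight vector. Its weight $\mu_0$ is strongly linked to $\mu$, because a $\beta$-string can only end early at the place prescribed by \eqref{eq:n}. This vector generates a quotient of $Z(\mu_0)$ in which $L$ occurs. As $\mu_0<\mu$, induction finishes the proof.

\begin{figure}[h]
\begin{tikzpicture}
\node[label=below:{\small$\mu-\btop$}] (a) at (0,0) {$v_\ell$};
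\node (b) at (1.9,0) {$\cdots$};
\node[label=below:{\small$\mu_s-\delta_s$}] (c) at (3.8,0) {$v_s$};
\node[label=below:{\small$\mu_{s-1}-\delta_{s-1}$}] (d) at (6.8,0) {$v_{s-1}$};
\node (e) at (8.7,0) {$\cdots$};
\node[label=below:{\small$\mu_0$}] (f) at (10.4,0) {$v_0$};
\draw[->] (a) -- (b);
\draw[->] (b) -- (c);
\draw[->] (c) -- (d);
\draw[->] (d) -- (e);
\draw[->] (e) -- (f);
\end{tikzpicture}
\caption{Vectors of $M$ and their weights. The positive roots are $\beta_1,\dots,\beta_\ell$ and $\delta_s=\sum_{r\leq s}(b(\beta_r)-1)\beta_r$. The arrow leaving $v_s$ is a power of a root vector of degree $\beta_s$, and $\mu_{s-1}$ is $\mu_s$ or $\beta_s\downarrow\mu_s$.}
\label{fig:sketch}
\end{figure}

\subsection{Relations with other proofs in the literature}

Following \cite{AJS}, Vay attaches twisted Verma modules to the morphisms of the Weyl groupoid and computes their characters and Hom spaces. He builds morphisms between neighbouring ones by parabolic induction and by twisting the categories, and he determines their kernels. Finally, he proves that the composition along the longest element is non-zero and has simple image \cite[\S\S6--8]{V}. Similar chains of morphisms are used for supergroups and modular Lie superalgebras in \cite{MZ,PS}. In our proof, Lemma \ref{le:step} and the choice of $M$ take the place of all these steps. The morphisms of \cite{V} also give results which we do not address, such as the character formula for $1$-atypical modules.

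Several ingredients are borrowed. The chain of triangular decompositions given by the longest element is the one used in \cite{AJS,V}. Applying a maximal power of a root vector is the familiar way of following the highest weight of a {\it simple} module through a change of Borel subalgebra, as with Serganova's odd reflections; for the present algebras see \cite{AYY}. Lemma \ref{le:rho} is a form of \cite[Lemma 2.17]{HY} which also appears in \cite[\S4.3]{V}, and Lemma \ref{le:socle} is well known, cf. \cite[Lemma 4.8]{AJS}. We prove both. Our contribution is the observation that this procedure, applied to the dual of a minimal submodule, already proves strong linkage.

The results quoted without proof concern the structure of the algebras, not their modules: the PBW basis, uniqueness of integrals, the root system, the triangular decomposition and the Lusztig isomorphisms. All of them are also used in \cite{V}.

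\subsection{Organization}

Section \ref{sec:conventions} fixes notation. Sections \ref{sec:nichols} and \ref{sec:Drinfeld} recall Nichols algebras, small quantum groups and Verma modules. Section \ref{sec:vectors} contains the computation in rank one, and Section \ref{sec:linkage} the proof of the linkage principle.

\section{Conventions}\label{sec:conventions}

The base field $\ku$ is any field of characteristic zero, and $(k)_q=1+q+\cdots+q^{k-1}$. The set $\I$ is finite and $\Pi=\{\alpha_i\}_{i\in\I}$ is the standard basis of $\Z^\I$. We write $\lambda\leq\mu$ if $\mu-\lambda\in\Z_{\geq0}^\I$; the height of $\mu-\lambda$ is the sum of its coordinates. A matrix $\fp=(p_{ij})\in(\ku^\times)^{\I\times\I}$ is identified with the bicharacter such that $\fp(\alpha_i,\alpha_j)=p_{ij}$.

The matrix $\fq$ is fixed throughout, and $q_\alpha$, $b(\alpha)$ and $\rho$ always refer to it. We also use the symmetric bicharacter
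\begin{align*}
\langle\alpha,\gamma\rangle=\fq(\alpha,\gamma)\,\fq(\gamma,\alpha).
\end{align*}

\section{Finite-dimensional Nichols algebras of diagonal type}\label{sec:nichols}

\subsection{PBW basis}

The Nichols algebra $\BV_\fq$ is a $\Z^\I$-graded braided Hopf algebra with generators $E_i$ of degree $\alpha_i$. We assume that it is finite-dimensional. By \cite{Kh}, it has a basis of ordered monomials in certain homogeneous elements, where the exponent of an element of degree $\beta$ runs from $0$ to $b(\beta)-1$, and $2\leq b(\beta)<\infty$. These degrees are distinct \cite[Proposition 2.12]{CH} and form the set $\Delta_+^\fq\supseteq\Pi$. In particular $E_i^{b(\alpha_i)}=0$, and the largest degree in $\BV_\fq$ is
\begin{align*}
\btop=\sum_{\beta\in\Delta_+^\fq}(b(\beta)-1)\beta.
\end{align*}
The right integrals of a finite-dimensional braided Hopf algebra form a line, see \cite[\S2]{AG}. Elements of top degree are integrals, so
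\begin{align}\label{eq:integral}
\{x\in\BV_\fq\mid xE_i=0\mbox{ for all }i\in\I\}=(\BV_\fq)_{\btop}.
\end{align}

\subsection{Weyl groupoid}

Let $\fp$ be a matrix with finite-dimensional Nichols algebra and $i\in\I$. The reflection $\sigma_i^\fp$ of $\Z^\I$ sends $\alpha_i$ to $-\alpha_i$ and, for $j\neq i$, sends $\alpha_j$ to $\alpha_j+m\alpha_i$, where $m\geq0$ is the least integer with $(m+1)_{p_{ii}}(p_{ii}^mp_{ij}p_{ji}-1)=0$. Put $r_i(\fp)(\alpha,\gamma)=\fp(\sigma_i^\fp\alpha,\sigma_i^\fp\gamma)$. By \cite{Hweyl}, the Nichols algebra of $r_i(\fp)$ is again finite-dimensional and
\begin{align}\label{eq:reflection}
\sigma_i^\fp\bigl(\Delta_+^{r_i(\fp)}\bigr)=\bigl(\Delta_+^\fp\setminus\{\alpha_i\}\bigr)\cup\{-\alpha_i\}.
\end{align}

Given $i_1,\dots,i_\ell\in\I$, we set $\fq_0=\fq$, $y_0=\mathrm{id}$ and
\begin{align*}
\fq_s=r_{i_s}(\fq_{s-1}),\qquad y_s=y_{s-1}\,\sigma_{i_s}^{\fq_{s-1}},\qquad\beta_s=y_{s-1}(\alpha_{i_s}).
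\end{align*}
Thus $\fq_s(\alpha,\gamma)=\fq(y_s\alpha,y_s\gamma)$. We fix a sequence which is a reduced expression of the longest element of the Weyl groupoid. Then $\beta_1,\dots,\beta_\ell$ lists $\Delta_+^\fq$ without repetition \cite[Proposition 2.12]{CH}, and \eqref{eq:reflection} gives
\begin{align}\label{eq:positive systems}
y_s\bigl(\Delta_+^{\fq_s}\bigr)=\{-\beta_1,\dots,-\beta_s,\beta_{s+1},\dots,\beta_\ell\}.
\end{align}

We obtain bases $\Pi_s=y_s(\Pi)$ of $\Z^\I$ with $\Pi_0=\Pi$ and $\Pi_\ell\subseteq-\Delta_+^\fq$. By the definition of the reflections, $\beta=\beta_s$ belongs to $\Pi_{s-1}$ and
\begin{align}\label{eq:bases}
\Pi_s=\{-\beta\}\cup\{\alpha+m_\alpha\beta\mid\alpha\in\Pi_{s-1},\ \alpha\neq\beta\},
\end{align}
where each integer $m_\alpha$ satisfies
\begin{align}\label{eq:m}
m_\alpha=b(\beta)-1\quad\mbox{or}\quad q_\beta^{m_\alpha}\langle\alpha,\beta\rangle=1.
\end{align}

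\begin{example}
Let $q_{11}=q_{22}=-1$, and let $q_{12}q_{21}$ be a root of unity of order $N>2$. The sequence $1,2,1$ gives the roots $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_2$, on which $b$ takes the values $2$, $N$, $2$. The bases $\Pi_0,\dots,\Pi_3$ are
\begin{align*}
\{\alpha_1,\alpha_2\},\quad\{-\alpha_1,\alpha_1+\alpha_2\},\quad\{\alpha_2,-\alpha_1-\alpha_2\},\quad\{-\alpha_2,-\alpha_1\}.
\end{align*}
\end{example}

\subsection{A shift of the weights}

We set $\delta_s=\sum_{r=1}^s(b(\beta_r)-1)\beta_r$, so that $\delta_0=0$ and $\delta_\ell=\btop$.

\begin{lemma}\label{le:rho}
If $0\leq s\leq\ell$ and $\alpha\in\Pi_s$, then $\rho(\alpha)\langle\alpha,\delta_s\rangle=q_\alpha$.
\end{lemma}

\begin{proof}
Let $\rho_s$ be the character $\gamma\mapsto\rho(\gamma)\langle\gamma,\delta_s\rangle$. The case $s=0$ is the definition of $\rho$. Assume the claim for $s-1$ and write $\beta=\beta_s$, $q=q_\beta$, $b=b(\beta)$. Then $\rho_s(\gamma)=\rho_{s-1}(\gamma)\langle\gamma,\beta\rangle^{b-1}$. Hence $\rho_s(\beta)=q\cdot q^{2(b-1)}=q^{-1}$, which is the claim for $-\beta$. For any other element $\alpha+m\beta$ in \eqref{eq:bases},
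\begin{align*}
\frac{\rho_s(\alpha+m\beta)}{q_{\alpha+m\beta}}
=\frac{q_\alpha\langle\alpha,\beta\rangle^{b-1}q^{-m}}{q_\alpha\langle\alpha,\beta\rangle^mq^{m^2}}
=\bigl(q^m\langle\alpha,\beta\rangle\bigr)^{b-1-m}\overset{\eqref{eq:m}}{=}1.
\end{align*}
This completes the induction.
\end{proof}

\section{Small quantum groups}\label{sec:Drinfeld}

The Drinfeld double $U=U_\fq$ has generators $E_i$, $F_i$ and commuting invertible generators $K_i$, $L_i$, for $i\in\I$. It is $\Z^\I$-graded, with $E_i$ in degree $\alpha_i$, $F_i$ in degree $-\alpha_i$, and $K_i$, $L_i$ in degree $0$. For $\alpha=\sum n_i\alpha_i$ put $K_\alpha=\prod K_i^{n_i}$ and $L_\alpha=\prod L_i^{n_i}$. The relations are
\begin{gather}
\label{eq:KL}
K_\alpha x=\fq(\alpha,\gamma)\,xK_\alpha,\qquad L_\alpha x=\fq(\gamma,\alpha)^{-1}xL_\alpha\qquad(x\in U_\gamma),\\
\notag
E_iF_j-F_jE_i=\delta_{i,j}(K_i-L_i),
\end{gather}
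together with the relations of $\BV_\fq$ among the $E_i$ and the same relations, read backwards, among the $F_i$. There is an antiautomorphism $\tau$ of $U$ which exchanges $E_i$ with $F_i$ and fixes $K_i$ and $L_i$.

Let $U^+\simeq\BV_\fq$, $U^-=\tau(U^+)$ and $U^0$ be the subalgebras generated by the $E_i$, by the $F_i$, and by the $K_i^{\pm1},L_i^{\pm1}$. Multiplication $U^-\ot U^0\ot U^+\to U$ is bijective. See \cite{Hiso} or \cite[\S3]{HY} for these facts.

A {\it small quantum group} $u_\fq$ is a graded quotient algebra of $U$ into which $U^\pm$ embed, and for which the images $u_\fq^-$, $u_\fq^0$, $u_\fq^+$ of the three subalgebras still form a triangular decomposition \cite[Definition 4.1]{V}. This covers $U$ itself and the Drinfeld doubles of the bosonizations $\BV_\fq\#\ku\Gamma$ considered in \cite{V}. We work with $U$ until \S\ref{subsec:proof}.

\subsection{Lusztig isomorphisms}

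For $\fp$ and $i$ as above, there is an algebra isomorphism $T_i:U_{r_i(\fp)}\to U_\fp$ which sends degree $\alpha$ to degree $\sigma_i^\fp\alpha$, $K_\alpha$ to $K_{\sigma_i^\fp\alpha}$, and $L_\alpha$ to $L_{\sigma_i^\fp\alpha}$ \cite[Lemma 6.6 and Theorem 6.11]{Hiso}. We need no other property of it.

Consider $T_{i_1}\cdots T_{i_s}:U_{\fq_s}\to U$. We denote by $U_s^\pm$ the images of $U_{\fq_s}^\pm$ and, for $\alpha=y_s(\alpha_j)\in\Pi_s$, by $E_{s,\alpha}$ and $F_{s,\alpha}$ the images of $E_j$ and $F_j$. These elements have degrees $\alpha$ and $-\alpha$, and they generate $U_s^+$ and $U_s^-$, respectively. By transport of structure, $U\simeq U_s^-\ot U^0\ot U_s^+$ and
\begin{align}\label{eq:rank one}
E_{s,\alpha}F_{s,\alpha}-F_{s,\alpha}E_{s,\alpha}=K_\alpha-L_\alpha,\qquad E_{s,\alpha}^{b(\alpha)}=0.
\end{align}

\subsection{Verma modules}

Fix an algebra map $\pi:U^0\to\ku$ and define $\pi\widetilde\mu$ and $\beta\downarrow\mu$ by \eqref{eq:shift} and \eqref{eq:n}. As in \cite{AJS,V}, let $\cC$ be the category of finite-dimensional $\Z^\I$-graded $U$-modules $M=\bigoplus_\nu M_\nu$ such that $U^0$ acts on $M_\nu$ through $\pi\widetilde\nu$. The {\it weights} of $M$ are the $\nu$ with $M_\nu\neq0$. Submodules are graded unless we say otherwise.

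A {\it highest-weight vector} is a non-zero homogeneous vector killed by all the $E_i$. One of weight $\mu$ generates a quotient of the Verma module
\begin{align*}
Z(\mu)=U\ot_{U^0U^+}\ku_\mu.
\end{align*}
Here $\ku_\mu$ is a line in degree $\mu$, on which $U^0$ acts through $\pi\widetilde\mu$ and the $E_i$ act by zero. The module $Z(\mu)$ is free of rank one over $U^-$, so its weights $\nu$ satisfy $\mu-\btop\leq\nu\leq\mu$. A submodule is proper exactly when $\mu$ is not one of its weights. Hence $Z(\mu)$ has a unique simple quotient $L(\mu)$. Every simple object contains a highest-weight vector, so it is isomorphic to $L(\mu)$, where $\mu$ is its largest weight. We say that $L(\lambda)$ {\it occurs} in $M$ if it is a composition factor of $M$.

\begin{lemma}\label{le:socle}
Every non-zero submodule of $Z(\mu)$ has $\mu-\btop$ as a weight.
\end{lemma}

\begin{proof}
Long words in the $F_i$ vanish, so the submodule contains a vector $x\ot1$ with $0\neq x\in U^-$ and $F_ix=0$ for all $i$. Now apply \eqref{eq:integral} to $\tau(x)$.
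\end{proof}

\subsection{Duals}

For $M\in\cC$, let $M^\tau$ be the dual vector space, graded by $(M^\tau)_\nu=(M_\nu)^*$, with the action $(xf)(m)=f(\tau(x)m)$. This is an exact duality of $\cC$ which preserves the set of weights. Therefore $L(\lambda)^\tau\simeq L(\lambda)$, and the same simple modules occur in $M$ and in $M^\tau$.

\section{Highest-weight vectors}\label{sec:vectors}

\begin{definition}
Let $M\in\cC$ and $0\leq s\leq\ell$. A non-zero homogeneous vector $v\in M$ is {\it $s$-highest} if $E_{s,\alpha}v=0$ for all $\alpha\in\Pi_s$.
\end{definition}

The $0$-highest vectors are the highest-weight vectors. If $v$ is $s$-highest, then $Uv=U_s^-v$. Comparing degrees, we get
\begin{align}\label{eq:vanishing}
U_\gamma v=0\quad\mbox{whenever $\gamma$ has a positive coordinate in the basis $\Pi_s$.}
\end{align}

\begin{lemma}\label{le:step}
Let $1\leq s\leq\ell$ and $\mu\in\Z^\I$. If $M\in\cC$ contains an $s$-highest vector of weight $\mu-\delta_s$, then it contains an $(s-1)$-highest vector of weight $\mu'-\delta_{s-1}$, where $\mu'=\mu$ or $\mu'=\beta_s\downarrow\mu$.
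\end{lemma}

\begin{proof}
Let $v$ be the given vector. Write $\beta=\beta_s$, $q=q_\beta$, $b=b(\beta)$, $E=E_{s-1,\beta}$ and $F=F_{s-1,\beta}$. Let $k$ be the least integer with $E^kv=0$; by \eqref{eq:rank one}, $1\leq k\leq b$. The vector $v'=E^{k-1}v$ is non-zero and has weight $\mu'-\delta_{s-1}$, where
\begin{align*}
\mu'=\mu-(b-k)\beta.
\end{align*}

We first check that $v'$ is $(s-1)$-highest. It is killed by $E$. If $\alpha\in\Pi_{s-1}$ and $\alpha\neq\beta$, then $E_{s-1,\alpha}E^{k-1}$ has degree
\begin{align*}
\alpha+(k-1)\beta=(\alpha+m_\alpha\beta)+(m_\alpha-k+1)(-\beta).
\end{align*}
By \eqref{eq:bases} this has a coordinate equal to $1$ in the basis $\Pi_s$, so $E_{s-1,\alpha}v'=0$ by \eqref{eq:vanishing}.

If $k=b$, then $\mu'=\mu$. Suppose that $k<b$, so that $(k)_q\neq0$. As $F$ has degree $-\beta\in\Pi_s$, we have $Fv=0$ by \eqref{eq:vanishing}. Using \eqref{eq:rank one} and \eqref{eq:KL},
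\begin{align*}
0=(E^kF-FE^k)v&=\sum_{j=0}^{k-1}E^{k-1-j}(K_\beta-L_\beta)E^jv\\
&=(k)_q\,E^{k-1}\bigl(K_\beta-q^{1-k}L_\beta\bigr)v.
\end{align*}
Since $U^0$ acts on $v$ by scalars and $E^{k-1}v\neq0$, the element $K_\beta L_\beta^{-1}$ acts on $v$ by $q^{1-k}$. But $v$ has weight $\mu-\delta_s$, so \eqref{eq:shift} and Lemma \ref{le:rho}, applied to $-\beta\in\Pi_s$, give
\begin{align*}
q^{1-k}=\langle-\beta,\delta_s\rangle\,\pi\widetilde\mu(K_\beta L_\beta^{-1})=q\,\rho(\beta)\,\pi\widetilde\mu(K_\beta L_\beta^{-1}).
\end{align*}
Thus $n=b-k$ satisfies \eqref{eq:n}, that is, $\mu'=\beta\downarrow\mu$.
\end{proof}

\section{The linkage principle}\label{sec:linkage}

\begin{theorem}\label{teo:graded}
If $L(\lambda)$ occurs in $Z(\mu)$, then $\lambda$ is strongly linked to $\mu$ and $\mu-\btop\leq\lambda\leq\mu$.
\end{theorem}

\begin{proof}
The inequalities hold because $\lambda$ is a weight of $Z(\mu)$. We argue by induction on the height of $\mu-\lambda$, and we may assume that $\lambda\neq\mu$.

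Let $N$ be minimal among the submodules of $Z(\mu)$ in which $L(\lambda)$ occurs. Then $L(\lambda)$ occurs in every non-zero quotient of $N$. In particular $N\neq Z(\mu)$, because $L(\mu)$ is a quotient of $Z(\mu)$. By duality and Lemma \ref{le:socle}, the module $M=N^\tau$ has the following properties:
\begin{enumerate}
\item[(a)] $L(\lambda)$ occurs in every non-zero submodule of $M$;
\item[(b)] $\mu$ is not a weight of $M$;
\item[(c)] $\mu-\btop=\mu-\delta_\ell$ is the smallest weight of $M$.
\end{enumerate}

The elements $E_{\ell,\alpha}$ have negative degrees. So, by (c), $M$ contains an $\ell$-highest vector of weight $\mu-\delta_\ell$. Applying Lemma \ref{le:step} for $s=\ell,\dots,1$, we find a highest-weight vector $v\in M$ whose weight $\mu_0$ is strongly linked to $\mu$. By (b), $\mu_0<\mu$. By (a), $L(\lambda)$ occurs in $Uv$, which is a quotient of $Z(\mu_0)$. By induction $\lambda$ is strongly linked to $\mu_0$, and hence to $\mu$.
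\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}\label{subsec:proof}

It remains to forget the grading. We view $\pi$ as a character of $U^0$ and $u_\fq$-modules as $U$-modules. The natural surjection from $Z(\mu)$ onto $M(\pi\widetilde\mu)=u_\fq\ot_{u_\fq^0u_\fq^+}\ku_\mu$ is an isomorphism, as both sides have dimension $\dim U^-$. By Theorem \ref{teo:graded}, $M(\pi\widetilde\mu)$ has a filtration whose factors are modules $L(\lambda)$ with $\lambda$ strongly linked to $\mu$.

Each $L(\lambda)$ is also simple as an ungraded module. Indeed, a non-zero submodule, graded or not, contains a vector $x\neq0$ killed by all the $E_i$. Every non-zero homogeneous component of $x$ is a highest-weight vector of $L(\lambda)$, so it has weight $\lambda$. Thus $x$ is homogeneous and generates $L(\lambda)$. It follows that $L(\lambda)$ is the simple quotient $L(\pi\widetilde\lambda)$ of $M(\pi\widetilde\lambda)$, and the Jordan--H\"older theorem concludes the proof. \qed

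\subsection{A refinement}

The following further assertion of \cite[Theorem 8.2]{V} was not needed above. It is obtained by stopping our procedure early and comparing two characters, as in \cite[\S6.1]{V}. We write $\ch M=\sum_\nu(\dim M_\nu)\,e^\nu$.

\begin{proposition}\label{prop:one step}
If $L(\lambda)$ occurs in $Z(\mu)$ and $\lambda\neq\mu$, then $L(\lambda)$ occurs in $Z(\beta\downarrow\mu)$ for some $\beta\in\Delta_+^\fq$ such that $\beta\downarrow\mu\neq\mu$.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{teo:graded} we have $\mu_0\neq\mu$, so there is a first application of Lemma \ref{le:step} in which $\mu'\neq\mu$. It produces an $s$-highest vector $v\in M$ of weight $\mu'-\delta_s$, where $s<\ell$ and $\mu'=\beta_{s+1}\downarrow\mu$. By (a), $L(\lambda)$ occurs in $Uv$, and hence in the module $Z'=U\ot_{U^0U_s^+}\ku v$ of $\cC$. The PBW basis gives
\begin{align*}
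\ch U^-=\prod_{r=1}^\ell\bigl(1+e^{-\beta_r}+\cdots+e^{-(b(\beta_r)-1)\beta_r}\bigr).
\end{align*}
By \eqref{eq:positive systems}, $\ch U_s^-$ is the same product with the signs of $\beta_1,\dots,\beta_s$ reversed, which is $e^{\delta_s}\ch U^-$. Therefore $\ch Z'=e^{\mu'-\delta_s}\ch U_s^-=\ch Z(\mu')$. The characters of the simple objects are linearly independent, as their largest weights are distinct. So $Z'$ and $Z(\mu')$ have the same composition factors.
\end{proof}

\end{document}
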